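# How Many Ground States Can a 2D Spin Glass with Correlated Couplings Have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newman and Stein showed that two distinct ground state pairs of the 2D Edwards–Anderson spin glass, drawn from metastates, differ by a single positive-density domain wall. We determine how far this can be strengthened for general translation-invariant disorder. Suppose that the conditional law of each coupling, given the others, has no atoms. Then the single-wall theorem holds without independence, symmetry or unbounded support. Under a mild growth condition, satisfied by all independent couplings and by all couplings with a finite moment of order $1/2$, the metastates together are carried by *at most three* ground state pairs. The bound is optimal: we construct disorder with all moments finite for which every metastate is uniform on three incongruent pairs. The upper bound comes from the tight cuts of an associated perfect matching problem.

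## 1 Introduction

The number of ground states of a short-ranged spin glass is one of the basic questions about its low-temperature phase. We study it for the Edwards–Anderson Hamiltonian [2] on $\mathbb Z^2$,

$$
\mathcal H_J(\sigma)=-\sum_{e}J_e\sigma_e,\qquad \sigma_e=\sigma_x\sigma_y\ \text{ for } e=\langle x,y\rangle ,
$$

where $\sigma_x=\pm1$ and $e$ runs over nearest-neighbor bonds. A ground state pair (GSP) is a pair $\pm\alpha$ whose energy cannot be lowered by flipping finitely many spins. We identify it with its bond variables $(\alpha_e)$.

For independent couplings with a symmetric, continuous, unbounded law, Newman and Stein [1] proved that two distinct GSP's drawn from metastates differ by a single domain wall. They asked whether such a wall can occur. Their theorem was used to prove uniqueness in the half-plane [4]; see also [5]. In the plane, fluctuation bounds [6] showed that a countably supported metastate must be uniform on finitely many GSP's, with no bound on their number. More recently, Newman and Stein [7] gave a fluctuation argument for uniqueness when the couplings are independent and symmetric with finite moments.

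All of these results concern independent couplings. Here the law $\nu$ of $J$ is *any* translation-invariant law satisfying the following conditions, in which $Q_L=[-L,L]^2\cap\mathbb Z^2$ and $\partial D$ is the set of bonds with exactly one endpoint in $D$.

**(A)** For each bond $e$, the conditional law of $J_e$ given the other couplings almost surely has no atoms.

**(B)** There are $J$-dependent sets $\Lambda_L\subset Q_L$ such that $L^{-2}\big(|Q_L\setminus\Lambda_L|+\sum_{e\in\partial\Lambda_L}|J_e|\big)\to0$ in probability.

Condition (A) holds, for example, for an arbitrary stationary field plus independent i.i.d. continuous noise, however weak.

Condition (B) holds with $\Lambda_L=Q_L$ if $\mathbb E|J_e|^{1/2}<\infty$ for all $e$. Indeed, on $\partial Q_L$ the sum of the $|J_e|^{1/2}$ is $O(L)$ and their maximum is $o(L)$, in probability. It also holds if, for some $M$, the bonds with $|J_e|>M$ form only finite clusters: let $\Lambda_L$ be the union of the clusters, including single sites, contained in $Q_L$. Thus every i.i.d. continuous law satisfies both conditions.

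## 2 Main Results

### 2.1 Preliminaries: Metastates

Let $\alpha^{(n)}$ be the GSP in a square with a free, periodic, antiperiodic or fixed boundary condition. The square and the boundary condition may be random, but are independent of $J$, and the squares exhaust the plane in probability. Suppose the law of $(J,\alpha^{(n)})$ converges to a translation-invariant law of $(J,\alpha)$. The conditional law $\kappa_J$ of $\alpha$ given $J$ is called a *metastate*.

This includes the constructions of [1, 3]. Metastates exist for every $\nu$ considered here and each of these types of boundary condition. As in [1], one centers $Q_L$ at a uniform site of $Q_{\sqrt L}$ and passes to a subsequence.

A metastate is supported on GSP's, so for every finite $D$,

$$
c_\alpha(D):=\sum_{e\in\partial D}J_e\alpha_e\ \ge 0 . \tag{1}
$$

Condition (A) implies that, almost surely,

$$
\sum_e n_eJ_e\ne0\quad\text{for every nonzero finitely supported integer vector }(n_e). \tag{2}
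$$

For two GSP's put $\alpha\Delta\beta=\{e:\alpha_e\neq\beta_e\}$. Its connected components in the dual lattice are the *domain walls*. The components of $\mathbb Z^2$ that remain after these bonds are deleted are the *domains*. The product $\alpha_x\beta_x$ is constant on domains and changes sign across each bond of $\alpha\Delta\beta$.

### 2.2 Theorems

**Theorem 1.** *Let $\nu$ be translation-invariant and satisfy (A).*

*(a) Let $\alpha,\beta$ be chosen from any two metastates, independently given $J$. Almost surely, either $\alpha=\beta$, or $\alpha\Delta\beta$ is a single doubly-infinite self-avoiding dual path of positive density.*

*(b) If (B) also holds, there is a set $\mathcal G(J)$ of at most three GSP's such that every metastate satisfies $\kappa_J(\mathcal G(J))=1$ almost surely.*

**Proof.** The theorem follows from the three propositions of Section 4. ∎

**Theorem 2.** *There is a translation-invariant $\nu$ satisfying (A) and (B), with all moments finite, for which every metastate is almost surely the uniform distribution on the same three GSP's.*

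This is proved in Section 7. By Theorem 1(a), any two of these three GSP's are separated by a single positive-density wall.

**Remark.** Theorem 1 contains the theorem of [1], with weaker hypotheses and a stronger conclusion. Within the independent class treated in [7], the uniqueness stated there is stronger than part (b); we neither use nor reprove it. Theorem 2 shows that uniqueness is false in the present class, so three is the exact answer. In particular, the single wall left open in [1] and the finite symmetric metastate left open in [6] both occur once correlations are allowed.

## 3 The Matching Representation

Planar ground state problems are matching problems [12]. We use a version of Fisher's construction [11].

Replace each plaquette by six vertices $a,b,c,d,u,v$, with *inner* edges $ab,au,bu,cd,cv,dv,uv$. Assign $a,b,c,d$ to the four bonds of the plaquette in a fixed way. For each bond $e$, join the two vertices assigned to it by an *outer* edge, also called $e$. This gives a periodic graph.

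Remove an even subset of $\{a,b,c,d\}$ from the six vertices. The rest then have exactly one inner perfect matching. Up to symmetry, it is

- $\{ab,cd,uv\}$ if nothing is removed;
- $\{cd,uv\}$ if $a,b$ are removed;
- $\{bu,dv\}$ if $a,c$ are removed;
- $\{uv\}$ if all four are removed.

Hence spin configurations modulo a global flip correspond bijectively to perfect matchings. The outer edge $e$ is used exactly when $\sigma_e=-1$.

Now let $\alpha^1,\dots,\alpha^4$ be chosen from four metastates, possibly equal, independently given $J$. Let $M_1,\dots,M_4$ be their matchings. Let $H$ be the graph formed by the edges that belong to some but not all of the $M_i$. Each $M_i$ restricts to a perfect matching of $H$.

For a finite $S\subset V(H)$, let $\delta S$ be the set of edges of $H$ leaving $S$. Call $S$ *tight* if each $M_i$ has exactly one edge in $\delta S$. Single vertices are tight, and tight sets have odd size. Let $\mu=\frac14\sum_i\mathbf 1_{M_i}$. By parity, for $|S|$ odd,

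$$
\mu(\delta S)=1\ \text{ if $S$ is tight},\qquad \mu(\delta S)\ge\tfrac32\ \text{ otherwise}. \tag{3}
$$

Two sets *overlap* if they intersect and neither contains the other. Fix a maximal family $\mathcal L$ of pairwise non-overlapping tight sets, as follows. Give the finite vertex sets independent uniform labels. Examine the tight sets in order of diameter and then of label, and accept each one that overlaps no set already accepted. Among sets of a given diameter, each overlaps boundedly many others, so this is almost surely well defined. The joint law remains translation-invariant.

The members of $\mathcal L$ containing a vertex $v$ form a chain; call their union $U(v)$. The sets $U(v)$ partition $V(H)$. The *children* of $S\in\mathcal L$ are the maximal members properly contained in $S$. They partition $S$ when $|S|>1$.

Decompositions of finite graphs along tight cuts are due to Edmonds, Lovász and Pulleyblank [14]. The finite structure that appears in Section 6 is related to that studied in [15].

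## 4 The Main Propositions

**Proposition 1.** *Under (A), the conclusion of Theorem 1(a) holds.*

**Proposition 2.** *Under (A) and (B), there is zero probability that $\alpha^1,\dots,\alpha^4$ are distinct and every $U(v)$ is finite.*

**Proposition 3.** *Under (A) and (B), there is zero probability that $\alpha^1,\dots,\alpha^4$ are distinct and some $U(v)$ is infinite.*

Propositions 2 and 3 say that four samples are never distinct. So any countable family of metastates is almost surely carried by at most three GSP's. Choose a countable family that maximizes the expected size of the union of the supports, and call this union $\mathcal G(J)$. Adding another metastate almost surely does not enlarge it. This proves Theorem 1(b).

We use two standard consequences of translation invariance.

- **Mass transport** [9]. If each vertex of a periodic graph sends out total mass at most one, by a translation-invariant random rule, then almost surely no vertex receives infinite mass.
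- **Ends** [8, 9]. In a translation-invariant random subgraph of $\mathbb Z^2$, almost surely every component has at most two ends. That is, deleting a finite set from it leaves at most two infinite components.

The proof of Proposition 1 needs two lemmas. Let $\mathcal F_e$ be the completed $\sigma$-field generated by $\alpha$, $\beta$ and the couplings other than $J_e$.

**Lemma 1.** *If $Y$ is $\mathcal F_e$-measurable, then $\mathbb P(J_e=Y)=0$.*

**Proof.** As in the excitation metastate of [1], let $\Xi^{(n)}$ consist of the two finite-volume minimizers under the constraints $\sigma_e=+1$ and $\sigma_e=-1$. It does not depend on $J_e$, and $\alpha^{(n)}$ is one of its two members. Pass to a subsequential limit $(J,\alpha,\Xi)$.

For bounded measurable $\phi$ and continuous $\psi$, let $\bar\phi$ be the conditional expectation of $\phi(J)$ given the couplings other than $J_e$. Then

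$$
\mathbb E[\phi(J)\psi(\Xi^{(n)})]=\mathbb E[\bar\phi(J)\psi(\Xi^{(n)})].
$$

This identity passes to the limit, because the law of $J$ is fixed and $\phi,\bar\phi$ can be approximated in $L^1$ by bounded continuous functions. So the law of $\Xi$ given $J$ does not depend on $J_e$.

Construct $(\beta,\Xi')$ in the same way, independently given $J$. Given $\Xi$, $\Xi'$ and the other couplings, $J_e$ still has no atoms, whereas $Y$ takes at most four values. ∎

By (1) and (2), $\alpha\Delta\beta$ contains no boundary $\partial D$ of a nonempty finite set, since this would give $c_\alpha(D)=-c_\beta(D)$ and hence $c_\alpha(D)=0$. So all domains are infinite, and walls contain no loops. For a domain $C$, define

$$
\Gamma(C)=\sup_{F}\ \inf\{c_\alpha(D):\ F\subset D\subset C,\ D\text{ finite}\}\in[0,\infty],
$$

where $F$ runs over the finite subsets of $C$.

**Lemma 2.** *Almost surely, if $\alpha\ne\beta$, then $\Gamma(C)=\infty$ for every domain $C$.*

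**Proof.** The first step follows an idea of Lyons and Schramm [10]: a property of an infinite cluster can be read off far from any given bond.

Let $X_x=\arctan\Gamma(C_x)$, where $C_x$ is the domain of $x$. Consider the random walk that picks a uniform neighbor and moves there unless this would cross a wall. Let $p_n(x,y)$ be its $n$-step kernel. The kernel is symmetric and is determined by $\alpha\Delta\beta$. Since domains are infinite, $p_n(0,y)\to0$ for each $y$.

Fix $\varepsilon>0$. Choose a bounded local function $Y_0$ of $(J,\alpha,\beta)$ with $\mathbb E|X_0-Y_0|<\varepsilon$, and let $Y_y$ be its translates. Since $X$ is constant on domains, symmetry and translation invariance give

$$
\mathbb E\Big|X_0-\sum_y p_n(0,y)Y_y\Big|\le \mathbb E\sum_yp_n(0,y)|X_y-Y_y|=\mathbb E|X_0-Y_0|<\varepsilon .
$$

Only finitely many $Y_y$ involve a given $J_e$, and their contribution vanishes as $n\to\infty$. Hence $\Gamma(C_0)$ is $\mathcal F_e$-measurable for every $e$.

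Now suppose that $e=\langle0,y\rangle$ lies in $\alpha\Delta\beta$. Then $e\in\partial D$ whenever $0\in D\subset C_0$. Therefore $\Gamma(C_0)=J_e\alpha_e+\Gamma'$, where $\Gamma'$ is the same expression with $J_e$ set to zero. If $\Gamma(C_0)$ is finite, then $J_e=\alpha_e(\Gamma(C_0)-\Gamma')$. By Lemma 1 this has probability zero. When $\alpha\neq\beta$, every domain touches a wall, so the lemma follows by translation invariance. ∎

**Proof of Proposition 1.** Each dual vertex has even degree in $\alpha\Delta\beta$, and there are no loops. A vertex of degree four would give a wall with at least four ends. So the walls are disjoint doubly-infinite self-avoiding paths, as in [1, 8]. By the ergodic theorem, $\alpha\Delta\beta$ has positive density unless it is empty.

Suppose there are two walls. Then some domain $B$ contains a path $\gamma$ from an endpoint of a bond $e$ of one wall $W$ to an endpoint of a bond $e'$ of another wall. We show that $B$ has two ends, and then that $\Gamma(B)<\infty$.

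The other endpoints of $e$ and $e'$ lie in infinite domains on opposite sides of $W$. So $\gamma$ extends to a doubly-infinite self-avoiding lattice path $\rho$ whose only wall bonds are $e$ and $e'$. Since walls do not branch, every bond of $W$ has an endpoint in $B$. If $B$ had one end, two such endpoints, far along $W$ on either side of $e$, could be joined in $B\setminus\gamma$. Together with the intervening segment of $W$, this would give a closed curve that crosses $\rho$ exactly once, which is impossible. So $B$ has exactly two ends.

Call a connected subset $K$ of a domain an *$M$-cut* if:

- its removal leaves two infinite components;
- $|K|\le M$;
- the sum of $|J_e|$ over the bonds touching $K$ is at most $M$.

Fix $M$ such that $B$ has an $M$-cut. Let $F\subset B$ be any finite connected set containing it, and let $O_1,O_2$ be the infinite components of $B\setminus F$.

Each $O_i$ meets infinitely many $M$-cuts. To see this, let every site send unit mass, split equally, to the nearest sites of $M$-cuts in the graph metric of its domain. If $O_i$ met only finitely many, all its mass would go to a finite set.

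Choose $M$-cuts $K_i\subset O_i$, and let $D$ be the component of $B\setminus(K_1\cup K_2)$ containing $F$. Then $D$ is finite. For if $D\cap O_1$, say, were infinite, both ends of $B$ would be connected to $F$ in $B\setminus K_1$.

Each bond of $\partial D$ either lies in $\alpha\Delta\beta$ or touches $K_1\cup K_2$. By (1),

$$
c_\alpha(D)\le c_\alpha(D)+c_\beta(D)\le4M .
$$

Thus $\Gamma(B)\le 4M$, contradicting Lemma 2. ∎

## 5 Tight Sets and Edge Counts

In this section and the next, suppose that $\alpha^1,\dots,\alpha^4$ are distinct with positive probability, and condition on this event. It is translation-invariant, so stationarity, (2), (B) and the conclusion of Proposition 1 are preserved.

By Proposition 1 and the uniqueness of inner matchings, each $P_{ij}=M_i\Delta M_j$ is a single doubly-infinite path. The paths $P_{12}$ and $P_{1j}$ must meet, since their symmetric difference $P_{2j}$ is connected. Hence $H=P_{12}\cup P_{13}\cup P_{14}$ is connected.

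If a tight set contains a vertex of $P_{ij}$, then $P_{ij}$ must leave it. So $M_i$ and $M_j$ leave it by different edges. In particular, $|\delta S|\ge2$ for every tight $S$.

**Lemma 3.** *Almost surely, either every $U(v)$ is finite, or $U(v)=V(H)$ for every $v$. In both cases a finite set overlaps only finitely many members of $\mathcal L$.*

**Proof.** Each $M_i$ has at most one edge leaving $U(v)$, because two such edges would both leave some member of the chain. So at most four edges of $H$ leave $U(v)$.

Suppose $U(v)$ is infinite and some edge leaves it. Its vertices could then all send unit mass to the inner endpoints of these edges, contradicting mass transport. As $H$ is connected, an infinite $U(v)$ therefore equals $V(H)$.

Finally, in either case, only finitely many members containing a given vertex fail to contain a given finite subset of $V(H)$. ∎

**Proposition 4.** *Almost surely, if $\varphi$ is a finitely supported integer function on the edges of $H$ and $\varphi(\delta S)=0$ for every tight $S$, then $\varphi=0$.*

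**Proof of Proposition 4.** Suppose first that $\varphi$ vanishes on the outer edges. In each plaquette, the equations at single vertices give

$$
\varphi(au)=\varphi(bu)=\varphi(cv)=\varphi(dv)=-\varphi(ab)=-\varphi(cd)=-\tfrac12\varphi(uv).
$$

A matching that uses any of $au,bu,cv,dv$ has exactly one outer edge at $\{a,b\}$ and one at $\{c,d\}$. If all four of these inner edges occurred among the $M_i$, two of the $M_i$ would make opposite choices on both sides. Their wall would then branch at this plaquette. So one of the four edges is absent from $H$, and $\varphi=0$.

A nonzero $\varphi$ therefore has $J\cdot\varphi:=\sum_eJ_e\varphi(e)\ne0$, by (2). Suppose the proposition fails. By countability, there are a deterministic $\varphi^0$ and $c>0$ such that, with positive probability,

- $\varphi^0$ is supported in $H$;
- $\varphi^0(\delta S)=0$ for all tight $S$;
- $J\cdot\varphi^0\le-c$.

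Choose $R$ so that the translates $\varphi^z$, $z\in R\mathbb Z^2$, have disjoint supports. Let $Z_L$ be the set of $z$ for which $\varphi^z$ has the three properties above and involves only plaquettes with all corners in $\Lambda_L$. We have $|Z_L|=O(L^2)$. By stationarity and (B), $\mathbb E|Z_L|$ is at least a constant times $L^2$. So there is $c'>0$ such that $\mathbb P(|Z_L|\ge c'L^2)\ge c'$ for large $L$.

On the edges of $H$, put

$$
y=\mu+\varepsilon\sum_{z\in Z_L}\varphi^z,\qquad \varepsilon=\frac1{12\|\varphi^0\|_\infty}.
$$

Since $\mu\ge\frac14$ on $H$, we have $y\ge\frac23\mu$. By (3), $y(\delta S)=1$ for tight $S$, including single vertices, and $y(\delta S)\ge1$ for all other odd $S$. Consequently, the edges inside any odd set $S$ have total $y$-value at most $(|S|-1)/2$.

Edmonds' theorem [13] states that, on a finite graph, a nonnegative edge function satisfying this inequality and having total at most one at each vertex is an average of matchings. Apply it to the edges of $H$ that touch plaquettes of $Q_L$, and add back the edges common to all the $M_i$. Each resulting matching covers every vertex of these plaquettes. It therefore has an even number of outer edges at each of them, and defines a spin configuration on $Q_L$.

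Let $\mathcal H_L$ be the energy of the bonds inside $\Lambda_L$. Comparing averages, one of these configurations satisfies

$$
\mathcal H_L(\sigma)\le\frac14\sum_i\mathcal H_L(\alpha^i)-2\varepsilon c|Z_L| .
$$

On the other hand, each $\alpha^i$ is a ground state, so

$$
\mathcal H_L(\alpha^i)\le\mathcal H_L(\sigma)+2\sum_{e\in\partial\Lambda_L}|J_e|.
$$

Hence $\varepsilon c|Z_L|\le\sum_{e\in\partial\Lambda_L}|J_e|$, which contradicts (B). ∎

**Proposition 5.** *Almost surely the following holds. Let $C_1,\dots,C_n$ be distinct members of $\mathcal L$ that are either all maximal or all children of one member. Then at most $n$ edges of $H$ join two different $C_k$'s.*

**Proof of Proposition 5.** Suppose there are more than $n$ such edges. Then there is a nonzero integer function $\varphi$ on them whose sum at each $C_k$ vanishes, since there are more unknowns than equations.

For each such edge $f$, choose $i(f)$ with $f\in M_{i(f)}$. Extend $\varphi$ to the edges inside $C_k$ by

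$$
\varphi=\sum_{f\in\delta C_k}\varphi(f)\,\mathbf 1_{M_{i(f)}},
$$

and by zero elsewhere. Since $f$ is the only edge of $M_{i(f)}$ leaving $C_k$, this formula also holds on $\delta C_k$. So for a tight $A\subset C_k$,

$$
\varphi(\delta A)=\sum_{f\in\delta C_k}\varphi(f)=0.
$$

Any other member of $\mathcal L$ contains all the $C_k$ or meets none of them. Thus $\varphi(\delta A)=0$ for every $A\in\mathcal L$.

We extend this to every tight $S$ by the usual uncrossing argument [14]. The induction is on the number of members of $\mathcal L$ that overlap $S$, which is finite by Lemma 3. If it is zero, then $S\in\mathcal L$ by maximality. Otherwise let $A\in\mathcal L$ overlap $S$, and put

$$
(S_1,S_2)=\begin{cases}(S\cap A,\ S\cup A)&\text{if $|S\cap A|$ is odd},\\ (S\setminus A,\ A\setminus S)&\text{if $|S\cap A|$ is even}.\end{cases}
$$

Both sets are odd, and

$$
\mathbf 1_{\delta S}+\mathbf 1_{\delta A}\ge\mathbf 1_{\delta S_1}+\mathbf 1_{\delta S_2}.
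$$

The left side has $\mu$-value $2$, and $\mu>0$ on $H$. By (3), $S_1$ and $S_2$ are tight and the inequality is an equality.

Neither $S_1$ nor $S_2$ overlaps $A$, and a set overlapping neither $S$ nor $A$ overlaps neither of them. So the induction hypothesis applies to both, and $\varphi(\delta S)=0$. This contradicts Proposition 4. ∎

## 6 Proof of Propositions 2 and 3

**Proof of Proposition 2.** Suppose that all $U(v)$ are finite with positive probability, and condition on this invariant event. Contract each $U(v)$ to a point, called a *cell*. The resulting multigraph is infinite and connected, with all degrees at least two.

Consider the $n$ cells contained in the plaquettes of $Q_L$. By Proposition 5, the sum of their degrees is at most $2n+b_L$, where $b_L$ counts the edges from them to other cells. Since cells are finite, the probability that a vertex belongs to a cell of diameter greater than $r$ tends to zero as $r\to\infty$. It follows that $\mathbb Eb_L=o(L^2)$.

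At most $b_L$ of the $n$ cells can have degree three or more. By stationarity, there are almost surely no such cells.

The contracted graph is therefore a doubly-infinite path, which has only two perfect matchings. So some $M_i$ and $M_j$, with $i\ne j$, induce the same one. Then $P_{ij}$ lies inside a single finite cell, which is impossible. ∎

**Proof of Proposition 3.** Suppose some $U(v)$ is infinite. By Lemma 3, every finite set of vertices of $H$ lies in a member of $\mathcal L$.

Call a tight set *rich* if it contains a vertex of each of the six paths $P_{ij}$. The four matchings leave a rich set by four different edges. Rich members of $\mathcal L$ exist. By stationarity, for some $r$ there are infinitely many with diameter at most $r$, so two of them are disjoint.

Let $S$ be the smallest member containing both. They lie in two different children $A,B$ of $S$, and these children are rich.

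Let $G$ be the multigraph whose vertices are the $n$ children of $S$ and whose edges are the edges of $H$ between them. By Proposition 5 it has at most $n$ edges. It has no isolated vertex: all the $M_i$ would leave $S$ from such a child, and no edge of $H$ would then leave the rest of $S$.

We claim that $A$ or $B$ has degree at most two in $G$. If $G$ has no vertex of degree one, the edge count shows that all degrees equal two.

Otherwise, let the only edge of $G$ at a child $C$ go to $C'$, and put $T=S\setminus(C\cup C')$. Each $M_i$ does one of two things:

- it joins $C$ to $C'$ and leaves $S$ from $T$; or
- it leaves $S$ from $C$ and joins $C'$ to $T$.

In both cases it has exactly one edge leaving $T$. So $T$ is tight. Being a union of children, it overlaps no member of $\mathcal L$, and hence it belongs to $\mathcal L$. Thus $T$ is a single child and $n=3$. There are at most three edges, so only $C'$ can have degree greater than two. This proves the claim.

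Say $A$ has degree at most two. The four matchings leave $A$ by four different edges, so at least two of these edges also leave $S$. Let them belong to $M_i$ and $M_j$. They are then the only edges of $P_{ij}$ in $\delta A\cup\delta S$. So no edge of $P_{ij}$ leaves the finite set $S\setminus A$, and $P_{ij}$ has no vertex there. This contradicts the richness of $B$. ∎

## 7 Proof of Theorem 2

The construction embeds in $\mathbb Z^2$ a hierarchy of antiferromagnetic tetrahedra, as in an Apollonian network [16]. It then adds noise whose total effect on large regions is very small. Hierarchical constructions were used for planar percolation counterexamples in [17].

### 7.1 The disorder

Define rectangles of sites $R_m$, of width $w_m$ and height $h_m$, by

$$
(w_0,h_0)=(4,3),\qquad w_m=2h_{m-1}+4,\qquad h_m=w_{m-1}+2 .
$$

The *frame* of $R_m$ consists of its outer ring and its two middle columns. It is colored as shown here for $R_0$ and $R_1$:

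```
3 3 3 3      3 3 3 3 3 3 3 3 3 3
1 4 4 2      1 . . . 4 4 . . . 2
1 1 2 2      1 . . . 4 4 . . . 2
             1 . . . 4 4 . . . 2
             1 . . . 4 4 . . . 2
             1 1 1 1 1 2 2 2 2 2
```

Each color class is connected, and any two classes are adjacent. For $m\ge1$, the two holes contain copies of $R_{m-1}$, the *children* of $R_m$. They are rotated so that their top rows face the middle columns.

Mark three *terminals* in each rectangle: the second site from the top in the left column, the same in the right column, and the second site of the top row. They have colors $1,2,3$. The terminals of the left child are adjacent to the parent's colors $1,3,4$, and those of the right child to its colors $2,3,4$. In each child it is terminal $3$ that faces color $4$.

Place $R_m$ upright with the origin at a uniformly chosen site, and take a subsequential limit along even $m$. The level-$n$ frames occupy a fraction $O(2^{-n/2})$ of the sites, uniformly in $m$. The limit is therefore a translation-invariant hierarchy in which every site belongs to a frame, and the rectangles containing any site exhaust $\mathbb Z^2$. At each level, two orientations occur, equally often.

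The *own bonds* of a rectangle $S$ are the bonds in $S$ that are not inside a child. Among them we distinguish two kinds.

- *Ferromagnetic bonds* join two frame sites of the same color, or join a child's terminal to the adjacent frame site.
- Six *antiferromagnetic bonds* are fixed once for each level, one for each pair of colors.

For $S$ of level $m$, put $s_m=(m+1)^2$ and

$$
V_S(\sigma)=8s_m\Big[3\sum_{\rm ferro}(1-\sigma_e)+\sum_{\rm antiferro}\sigma_e+2\Big].
$$

If some ferromagnetic bond is broken, the bracket is at least $2$. Otherwise it equals half the square of the sum of the four color spins. Thus either $V_S=0$, in which case we call $S$ *sound*, or $V_S\ge16s_m$.

In a sound rectangle, exactly one color $a\in\{1,2,3\}$ has the same spin as color $4$. We call $a$ its *label*. It is the terminal whose spin differs from the other two.

Suppose $S$ and its children are sound. Then the label of $S$ determines, and is determined by, the label of either child. Moreover,

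$$
\text{exactly one of $S$ and its two children has label }3. \tag{4}
$$

Indeed, the left child has label $3$ exactly when $S$ has label $2$, and the right child exactly when $S$ has label $1$.

So there are exactly three spin pairs $\sigma^1,\sigma^2,\sigma^3$ on $\mathbb Z^2$ in which every rectangle is sound. Write $\sigma^{S,a}$ for the one giving $S$ the label $a$.

Set $J=J^0+\eta$, where $J^0$ is the coupling field whose Hamiltonian is $\sum_SV_S$ up to constants. The energy of the bonds inside $S$ is then, up to a constant,

$$
\mathcal H_S(\sigma)=\sum_{S'\subseteq S}V_{S'}(\sigma)-\sum_{e\text{ in }S}\eta_e\sigma_e .
$$

To define $\eta$, call the three antiferromagnetic bonds at color $4$ *special* and all other own bonds *ordinary*. Given the hierarchy, take the following independent variables for each rectangle $S$, of level $m$:

- for each ordinary own bond, $\eta_e$ uniform on $[-\frac1{2n_m},\frac1{2n_m}]$, where $n_m$ is the number of own bonds;
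- three variables $X_1(S),X_2(S),X_3(S)$, uniform on $[-s_m,s_m]$.

Determine $\eta$ on the special bonds, level by level, by requiring

$$
\mathcal H_S(\sigma^{S,a})=X_a(S),\qquad a=1,2,3. \tag{5}
$$

The matrix of the three special bond variables in the three states is $2I-E$, where $E$ is the all-ones matrix. Its inverse is $\frac12(I-E)$. So (5) has a unique solution, with $|\eta_e|\le3s_m+\frac12$ on the special bonds. The sum of $|\eta_e|$ over all own bonds of $S$ is at most $11s_m$.

A level-$m$ coupling has size $O(m^2+1)$, and such bonds have density $O(2^{-m/2})$. So all moments are finite, and (B) holds.

To check (A), condition on the hierarchy. Changing a single $\eta_e$ by $t$ changes $X_a(S)$ by $\pm t$ for each $S$ containing $e$. It changes no other independent variable, except $\eta_e$ itself if $e$ is ordinary.

Since $\sum_m1/s_m<\infty$, the Borel–Cantelli lemma shows that all the affected variables almost surely lie at distance at least some $\theta>0$ from the ends of their intervals. On the event where this holds for a fixed $\theta$, shifts with $|t|<\theta$ preserve measure.

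An atom in the conditional law of $\eta_e$ would give a set of positive measure, inside one of these events, on which $\eta_e$ is a function of the other $\eta_f$. Its shifts would be infinitely many disjoint sets of equal positive measure, which is impossible. Averaging over the hierarchy creates no atoms, so (A) holds.

### 7.2 Every metastate is carried by the three states

Let $N_S(\sigma)$ be the number of unsound rectangles contained in $S$, including $S$ itself. We claim that for $S$ of level $m$,

$$
\mathcal H_S(\sigma)\ge
\begin{cases}
X_a(S)+N_S(\sigma)&\text{if $S$ is sound with label }a,\\
s_m+1+N_S(\sigma)&\text{if $S$ is unsound}.
\end{cases} \tag{6}
$$

We use induction on $m$. In either case, (6) implies $\mathcal H_S\ge-s_m+N_S$. If $S$ is unsound, the induction hypothesis gives

$$
\mathcal H_S\ge16s_m-11s_m-2s_m+N_S-1\ge s_m+1+N_S .
$$

If $S$ is sound with label $a$, we may assume that $\sigma=\sigma^{S,a}$ on its frame. The same then holds on the frame of each sound child. Such a child $S'$ contributes at least $\mathcal H_{S'}(\sigma^{S,a})+N_{S'}$, by (5) and induction. An unsound child contributes at least this amount plus one. That extra unit covers the change in the noise energy on the bonds joining it to the frame of $S$. Summing proves (6).

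The couplings on $\partial S$ have total size $O(m^2+1)$. Comparing any ground state $\alpha$ with $\sigma^{S,1}$ inside $S$, we get $N_S(\alpha)=O(m^2+1)$ from (5) and (6).

But $S$ contains $2^{m-n}$ rectangles of level $n$. Let $\alpha$ be drawn from a metastate, and let $m\to\infty$. Translation invariance shows that almost surely no rectangle is unsound. Hence $\alpha\in\{\sigma^1,\sigma^2,\sigma^3\}$.

### 7.3 The weights are equal

Fix a metastate, and let $q$ be the probability that its three weights are not all equal. On that event, select the state of largest weight if it is unique, and otherwise the state of smallest weight. This selection is translation-covariant.

Let $a(S)$ be the label of $S$ in the selected state. Put $a(S)=0$ if the weights are all equal. Let $q_n$ be the probability that $a(S)=3$ for a typical level-$n$ rectangle. By (4),

$$
q_{n+1}+2q_n=q .
$$

The only bounded solution is $q_n=q/3$ for all $n$.

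Consider the level-$n$ rectangle containing the origin, with its position, orientation and internal random variables. As $n\to\infty$, these data generate the whole construction. So they predict, with error probability $o(1)$, the value of $a$ on the smallest rectangle containing the origin. They therefore also predict its value on the level-$n$ rectangle.

The position of the origin in that rectangle is uniform, and is independent of the configuration seen from the rectangle. Fixing the best position, we find that for a typical level-$n$ rectangle $S$, the value $a(S)$ is predicted with error probability $o(1)$ by its orientation and internal variables alone.

Given the orientation of a parent, the predictions for its two children are independent. Yet their true values determine one another through a fixed bijection. Two independent variables with four possible values that agree with probability $1-o(1)$ are each constant with probability $1-o(1)$. So $a(S)$ is, with probability $1-o(1)$, a function of the orientation of $S$.

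There are two equally likely orientations, so $q_n$ is within $o(1)$ of $\{0,\frac12,1\}$. Since $q_n=q/3\le\frac13$, we get $q=0$. Every metastate thus gives weight $\frac13$ to each of $\sigma^1,\sigma^2,\sigma^3$. In particular, all three are GSP's. ∎

**Remark.** One may multiply each $J_{xy}$ by $g_xg_y$, where the $g_x$ are independent fair signs, counted among the internal variables of the rectangles. The proof is unchanged. The couplings are then symmetric, continuous, unbounded and pairwise uncorrelated, and there are still three incongruent GSP's.
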